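# Sharp rates for covering a path by simple random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_N$ be the largest probability that simple random walk on $\mathbb Z^d$ covers a given path from the origin to the $\ell^1$-sphere of radius $N$. In $d=3$ we prove that $-\log M_N\sim \frac{\pi g}{3\sqrt3}\frac{N\log\log N}{\log N}$, where $g$ is the Green function at the origin. This follows from a variational formula for the cost of covering an arbitrary connected set, which is asymptotically exact in $d=3$ and exact up to constants in all $d\ge3$. For every $d\ge4$ we improve the known exponential bound on $M_N$, and we show that the optimal base is $\frac1{2d}+\frac1{2d^2}+\frac1{d^3}+O(d^{-4})$. We also prove the conjecture of Procaccia and Zhang that the straight line is the hardest monotone path to cover.

## 1. Introduction

Let $X$ be simple random walk on $\mathbb Z^d$, and let $p_t(x)=P_0(X_t=x)$. Write $H_B$ for the first time $t\ge0$, and $H_B^+$ for the first time $t\ge1$, at which $X_t\in B$. Put
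$$\mathcal C_L(A)=P_0\big(A\subset\{X_0,\dots,X_L\}\big),\qquad \mathcal C(A)=\mathcal C_\infty(A).$$
Let $M_N$ be the maximum of $\mathcal C$ over nearest-neighbour paths from $0$ to $\{|x|_1=N\}$. The *staircase* $(D_k)_{k\in\mathbb Z}$ is defined by $D_0=0$ and $D_k-D_{k-1}=e_k$, where the unit vectors are indexed modulo $d$.

For $d\ge3$ let $G$ be the Green function, and set
$$g=G(0,0),\qquad h(x,y)=G(x,y)/g=P_x(H_y<\infty),\qquad h_k=h(0,D_k),\qquad S=\sum_{k\ge1}h_k .$$
By symmetry $h(D_i,D_j)=h_{|i-j|}$, and $h_1$ is Pólya's return probability. The sum $S$ is finite when $d\ge4$.

### Previous results

Procaccia and Zhang [11] proved that $M_N=\mathcal C(\{D_0,\dots,D_N\})$. Their main theorem is the bound $M_N\le P_d^{\lfloor N/d\rfloor}$ for $d\ge4$, where $P_d$ is the probability of returning to the diagonal line. They also proved $M_N\le(C/d)^N$ and noted that any $C>3/2$ works for large $d$. They conjectured that the straight segment minimizes $\mathcal C_L$ among monotone paths. For $d=3$ they proved $M_N\le\exp(-c_\epsilon N/\log^{1+\epsilon}N)$ in [12], whose arXiv version conjectures exponential decay.

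The best upper bounds I know of follow from Asselah and Schapira [1, Theorem 4.1]. With $q_z=P_z(H_A^+<\infty)$, they show that
$$\mathcal C(A)\le\frac{\prod_{z\in A}q_z}{\min_{z\in A}q_z}\le Ce^{-\operatorname{cap}(A)}.$$
For $d=3$ this gives $M_N\le Ce^{-cN/\log N}$. For $d\ge4$ it gives $M_N\le q_d^N$, where
$$q_d=1-\frac1{g(1+2S)}$$
is the probability of returning to the infinite staircase. As $d\to\infty$, $q_d\sim 3/(2d)$.

For a macroscopic cube, the sharp covering rate is announced by Li, Shi and Xu [8]. Li and Shi [7] prove its analogue for random interlacements and macroscopic Lipschitz domains. Those results do not apply to thin sets such as the staircase.

### New results

**Theorem 1.** *Let $d=3$. As $N\to\infty$,*
$$M_N=\exp\Big(-\Big(\frac{\pi g}{3\sqrt3}+o(1)\Big)\frac{N\log\log N}{\log N}\Big).$$
*The same formula holds for $\mathcal C(\{0,e_1,\dots,Ne_1\})$ with the constant $\pi g/3$.*

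Theorem 1 is a special case of a result about all paths. For finite $A$, let $G_A=(G(x,y))_{x,y\in A}$ and
$$\Phi(A)=\min_{f\in\mathbb R^A}\Big\{\langle f,G_A^{-1}f\rangle+\sum_{x\in A}e^{-f(x)^2/g}\Big\}.$$

**Theorem 2.** *Let $d\ge3$. There are $c,C\in(0,\infty)$, depending only on $d$, such that every finite connected $A\ni0$ with $|A|\ge2$ satisfies*
$$c\,\Phi(A)\le-\log\mathcal C(A)\le C\,\Phi(A).$$
*If $d=3$, then $-\log\mathcal C(A)=(1+o(1))\Phi(A)$ as $|A|\to\infty$, uniformly over such sets.*

**Theorem 3.** *Let $d\ge4$ and $\vartheta=2S/(1+2S)$.*

*(a) For all $N\ge1$, $M_N\le S\min\{S,\vartheta\}^{N-1}$. Moreover $\vartheta<q_d\le P_d^{1/d}$.*

*(b) The limit $\rho_d=\lim_N M_N^{1/N}$ exists, and*
$$\rho_d=\frac1{2d}+\frac1{2d^2}+\frac1{d^3}+O(d^{-4}).$$
*There is an absolute constant $K$ such that, for all $d\ge4$ and $N\ge1$,*
$$M_N\le\Big(1+\frac Kd\Big)\Big(\frac1{2d}+\frac1{2d^2}+\frac1{d^3}+\frac K{d^4}\Big)^N.$$

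The last result is an analogue, for covering, of Slepian's Gaussian comparison inequality.

**Theorem 4.** *Let $X,X'$ be Markov chains on countable state spaces that both contain $\{0,1,\dots,n\}$. Suppose that their $t$-step transition probabilities satisfy*
$$p_t(i,j)\le p'_t(i,j)\quad(i\ne j),\qquad p_t(i,i)=p_t'(i,i)$$
*for all $t\ge0$ and $0\le i,j\le n$. Start both chains at $0$. Then, for every $L\le\infty$, $X'$ is at least as likely as $X$ to visit all of $1,\dots,n$ by time $L$.*

**Corollary 5.** *Let $d\ge2$ and $L\le\infty$.*

*(a) Every monotone path $\mathcal P$ with $N$ steps from $0$ satisfies $\mathcal C_L(\mathcal P)\ge\mathcal C_L(\{0,e_1,\dots,Ne_1\})$.*

*(b) Every set $A$ that meets each sphere $\{|x|_1=k\}$, $1\le k\le N$, satisfies $\mathcal C_L(A)\le\mathcal C_L(\{D_0,\dots,D_N\})$.*

Part (a) is the conjecture of [11]. Part (b) removes connectivity from the extremal theorem of [11], so all our upper bounds on $M_N$ hold for such sets too.

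### Sources of ideas

Section 5 compares covering with positivity of the Gaussian free field, as Li and Shi [7] do using Lupu's coupling [10]. We give a direct proof of the comparison we need. Splitting the field into a local and a smooth part goes back to Bolthausen, Deuschel and Zeitouni [2]. A related continuum functional, an energy plus an exponential potential, appears in [7]. The order $N\log\log N/\log N$ also arises in Gaussian persistence [4]. Section 6 is inspired by tilted interlacements [9] and finitary interlacements [3].

### Conventions

We write $|x|$ for the sup norm. We use the following standard facts [6, Chapter 4]. First, $G(x,y)\asymp(1+|x-y|)^{2-d}$, and $G(0,x)\sim3/(2\pi|x|_2)$ when $d=3$. Second, with $e_A(y)=P_y(H_A^+=\infty)$,
$$P_x(H_A<\infty)=\sum_{y\in A}G(x,y)e_A(y),\qquad \operatorname{cap}(A)=\sum_{y\in A}e_A(y)=\langle1,G_A^{-1}1\rangle. \tag{1}$$

## 2. The comparison inequality

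**Proof of Theorem 4.** It suffices to treat finite $L$. We regard functions of $t\ge0$ as sequences and write $*$ for convolution. Put $\delta_{ij}=p'(i,j)-p(i,j)$, so that $\delta_{ij}\ge0$ and $\delta_{ii}=0$. Let $I=\{1,\dots,n\}$. For $B\subset I$ and $i,j\in B$, define
$$a_i^B(t)=P_0(H_B=t,\ X_t=i),\qquad e_j^B(t)=P'_j(X'_1,\dots,X'_t\notin B).$$
Decomposing $X$ at its first entrance to $B$, and $X'$ at its last visit to $B$, gives
$$p(0,j)=\sum_{i\in B}a_i^B*p(i,j)\quad(j\in B),\qquad P'_i(H_B\le\cdot\,)=\sum_{j\in B}p'(i,j)*e_j^B\quad(0\le i\le n).$$
The last sequence is identically $1$ when $i\in B$. Therefore
$$\begin{aligned}P_0(H_B\le\cdot\,)&=\sum_{i,j\in B}a_i^B*p'(i,j)*e_j^B\\&=\sum_{j\in B}p(0,j)*e_j^B+\sum_{i,j\in B}a_i^B*\delta_{ij}*e_j^B\\&=P'_0(H_B\le\cdot\,)-\sum_{j\in B}\delta_{0j}*e_j^B+\sum_{i,j\in B}a_i^B*\delta_{ij}*e_j^B .\end{aligned}$$
By inclusion–exclusion, the covering probability of $X$ is $\sum_{B\ne\emptyset}(-1)^{|B|-1}P_0(H_B\le L)$. So the covering probability of $X'$ minus that of $X$ is the $L$-th term of
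$$\sum_{j\in I}\delta_{0j}*\Big[\sum_{B\ni j}(-1)^{|B|-1}e_j^B\Big]+\sum_{\substack{i,j\in I\\ i\ne j}}\delta_{ij}*\Big[\sum_{B\ni i,j}(-1)^{|B|-2}a_i^B*e_j^B\Big].$$

It remains to show that both brackets are nonnegative. For any set $W$ and any $J\subset I$,
$$\sum_{J\subset B\subset I}(-1)^{|B\setminus J|}\,1\{W\cap B=\emptyset\}=1\{I\setminus W=J\}\ge0 .$$
Run $X$ from $0$ and $X'$ from $j$, independently. For the first bracket, take expectations with $J=\{j\}$ and $W=\{X'_1,\dots,X'_t\}$. For the second, use $J=\{i,j\}$ and $W=\{X_0,\dots,X_{s-1}\}\cup\{X'_1,\dots,X'_t\}$, and note that
$$a_i^B(s)e_j^B(t)=P(X_s=i,\ W\cap B=\emptyset).\qquad\blacksquare$$

**Proof of Corollary 5.** If $x_i>x_j$, every path from $0$ to $x$ hits the hyperplane $\{z_i-z_j=1\}$. Reflecting the path after its first hit is injective, and the new endpoint is a coordinate permutation of $x-e_i+e_j$. Hence
$$p_t(x)\le p_t(x-e_i+e_j)\qquad\text{if }x_i>x_j. \tag{2}$$
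Moving one unit at a time from a larger coordinate to a smaller one, and using the lattice symmetries, we get
$$p_t(me_1)\le p_t(x)\le p_t(D_m)\qquad\text{if }|x|_1=m. \tag{3}$$
Changing the sign of the $j$-th coordinate in (2) gives $p_t(x)\le p_t(x-e_i-e_j)$ whenever $i\neq j$ and $x_i+x_j>0$. In particular $p_t(D_{m+2})\le p_t(D_m)$ for $m\ge0$.

A monotone path $(x_k)$ has $|x_l-x_k|_1=|l-k|$, so (a) follows from (3) and Theorem 4.

For (b), put $x_0=0$ and choose $x_k\in A$ with $|x_k|_1=k$. For $k<l$, the number $|x_l-x_k|_1$ is at least $l-k$ and has the same parity. Thus $p_t(x_l-x_k)\le p_t(D_{l-k})=p_t(D_l-D_k)$, and Theorem 4 applies. $\blacksquare$

## 3. Proof of Theorem 3

Write $H_U(x,y)=P_x(H_U<\infty,\ X_{H_U}=y)$. The next lemma is also used in Section 5.

**Lemma 6.** *Let $A$ be finite. Suppose that $F(x,U)$, defined for $x\in A$ and $\emptyset\ne U\subset A$, satisfies*

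1. $F(x,U)=\sum_{y\in U}H_U(x,y)F(y,U)$;
2. $F(y,U)\ge F(y,U\setminus\{y\})$ *whenever $y\in U$ and $|U|\ge2$;*
3. $F(y,\{y\})=1$.

*Then $P_x(X\text{ covers }U)\le F(x,U)$.*

*Proof.* The covering probability satisfies the same three relations, with equality in the second. Induct on $|U|$. $\blacksquare$

### Part (a)

Take $A=\{D_0,\dots,D_N\}$ and $F(x,U)=\vartheta^{|U|-1}\sum_{z\in U}h(x,z)$. Conditions 1 and 3 hold. Condition 2 reads $\vartheta(1+s)\ge s$, where $s=\sum_{z\in U\setminus\{y\}}h(y,z)\le2S$, so it holds too. Hence
$$M_N\le F(0,A\setminus\{0\})\le S\vartheta^{N-1}.$$

Next, decompose according to the order $\sigma=(\sigma_0=0,\sigma_1,\dots,\sigma_N)$ of the indices of first visits. With $U_i=\{D_{\sigma_j}:j\ge i\}$,
$$M_N=\sum_\sigma\prod_{i=1}^NH_{U_i}(D_{\sigma_{i-1}},D_{\sigma_i}). \tag{4}$$
Let $s_i=P_{D_{\sigma_{i-1}}}(H_{U_i}<\infty)$. The $i$-th factor in (4), divided by $s_i$, is a probability distribution for $\sigma_i$ given $\sigma_0,\dots,\sigma_{i-1}$. So $M_N$ is a weighted average of the products $\prod_is_i$. For every order,
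$$\sum_is_i\le\sum_{0\le k<l\le N}h_{l-k}\le NS,$$
because the union bounds for the $s_i$ count each unordered pair once. The AM–GM inequality now gives $M_N\le S^N$.

The inequality $\vartheta<q_d$ follows from $g>1$. To compare $q_d$ with $P_d$, note that the diagonal is hit from each of its neighbours with probability $P_d$, by symmetry. So it is hit from any point outside it with probability at most $P_d$. The staircase is a union of $d$ translates of the diagonal, whence
$$g(1+2S)\le\frac{1+(d-1)P_d}{1-P_d}.$$
Thus $q_d\le dP_d/(1+(d-1)P_d)\le P_d^{1/d}$, again by AM–GM.

### Part (b)

Put $\varepsilon=1/(2d)$. In this part the constants in $O(\cdot)$ are absolute.

**Existence of the limit.** After covering $\{D_0,\dots,D_N\}$, the walk goes to $D_N$ with probability at least $c_dN^{2-d}$. Hence $M_{N+n}\ge c_dN^{2-d}M_NM_n$. Iterating gives $\liminf_nM_n^{1/n}\ge(c_dN^{2-d}M_N)^{1/N}$ for every $N$, so $\rho_d$ exists. For the remaining claims we may assume that $d$ is large.

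**Hitting probabilities.** We claim that
$$h_1=\varepsilon+2\varepsilon^2+7\varepsilon^3+O(\varepsilon^4),\qquad h_2=2\varepsilon^2+O(\varepsilon^3),\qquad\sum_{k\ge3}h_k=O(\varepsilon^3). \tag{5}$$
The first expansion is classical [5], but we prove all three. Running the walk in continuous time gives
$$G(0,x)=d\int_0^\infty\prod_{i=1}^d\chi_s(x_i)\,ds,\qquad \chi_s(n)=e^{-s}\sum_{j\ge0}\frac{(s/2)^{2j+|n|}}{j!\,(j+|n|)!}.$$
Here $\chi_s$ is the law of the one-dimensional walk. By its Fourier representation, $\chi_s(n)\le\chi_s(0)$, and $\chi_s(0)$ is decreasing and $O(s^{-1/2})$. For $s\le1$ we have $\chi_s(0)\le e^{-s+s^2/4}\le e^{-3s/4}$.

Each integer is the first coordinate of $d$ staircase points. So the range $s\ge1$ contributes at most
$$d^2\int_1^\infty\chi_s(0)^{d-1}ds=O(d^2e^{-3d/4})$$
to $\sum_kG(0,D_k)$.

For $s\le1$ and $k\ge0$, the integrand for $D_k$ is at most $(s/2)^ke^{-3ds/4}$. This proves the third claim. By Taylor expansion, the integrands for $D_1$ and $D_2$ on $[0,1]$ are respectively
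$$\frac s2e^{-ds}\Big(1+\frac{(2d-1)s^2}8+\frac{d^2s^4}{32}\Big)+O\big((ds^5+d^3s^7)e^{-ds/2}\big),\qquad \frac{s^2}4e^{-ds}+O(ds^4e^{-ds/2}).$$
Integrating gives $G(0,D_1)=\varepsilon+3\varepsilon^2+12\varepsilon^3+O(\varepsilon^4)$ and $G(0,D_2)=2\varepsilon^2+O(\varepsilon^3)$. Since $g=1+G(0,D_1)$, (5) follows.

Let $a=P_0(H_{D_1}<H_{D_2})$ and $b=P_0(H_{D_2}<H_{D_1})$. Then $h_1=a+bh_1$ and $h_2=b+ah_1$, so
$$b=\frac{h_2-h_1^2}{1-h_1^2}=\varepsilon^2+O(\varepsilon^3),\qquad a=h_1(1-b)=\varepsilon+2\varepsilon^2+6\varepsilon^3+O(\varepsilon^4). \tag{6}$$
The same values apply to any three consecutive staircase points, in either direction.

**Lower bound.** Consider two disjoint ways to begin. The walk may hit $D_1$ before $D_2$. Or it may hit $D_2$ before $D_1$, then go to $D_1$, and then go to $D_3$. With $M_n=1$ for $n\le0$, this gives
$$M_N\ge aM_{N-1}+bh_1h_2M_{N-3}.$$
By induction $M_N\ge\lambda^{N+2}$, where $\lambda\in(0,1]$ solves $\lambda=a+bh_1h_2\lambda^{-2}$. Since $\lambda\ge a$, (5) and (6) give first $\lambda=a+O(\varepsilon^3)$ and then
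$$\lambda=\varepsilon+2\varepsilon^2+8\varepsilon^3+O(\varepsilon^4).$$

**Upper bound.** View $\sigma$ in (4) as a Hamiltonian path on $\{0,\dots,N\}$. Call its edges of length at least $2$ *blue*. Call the pairs $\{j,j+1\}$ that it does not use *red*.

The red and blue degrees agree at every vertex, with one exception: if $\sigma_N\ne N$, there is one extra blue edge at $N$ and one extra red edge at $\sigma_N$. Pair red with blue edges at each vertex. This splits the coloured edges into closed alternating trails and at most one open alternating trail. The open trail starts at $N$ with a blue edge and ends with a red edge. The trails determine $\sigma$.

Each closed trail has at least two blue edges. Call it a *square* if it has exactly two, both of length $2$. Its blue edges are then $\{j,j+2\}$ and $\{j+1,j+3\}$ for some $j$. Whichever of these $\sigma$ traverses first jumps over an unvisited vertex.

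We bound the factors in (4) as follows:

- a unit step followed by another unit step contributes at most $a$;
- the first-traversed blue edge of a square contributes at most $b$;
- any other step, of length $k$, contributes at most $h_k$.

If there are $m$ blue edges, the first case occurs at least $N-2m-1$ times. Put $w_k=h_k/(h_1(1-b)^2)$. The term of (4) indexed by $\sigma$ is then at most
$$\frac{a^N}{1-b}\,\Big(\frac b{h_2}\Big)^{\#\text{squares}}\prod_{e\text{ blue}}w_{|e|}.$$

Give each trail the product of the weights $w_{|e|}$ of its blue edges, times $b/h_2$ if it is a square. Let $W=4\sum_{k\ge2}w_k=O(\varepsilon)$. The trails from a given vertex consisting of $m$ blue–red pairs have total weight at most $W^m$. Consequently:

- open trails have total weight $O(\varepsilon)$;
- squares have total weight at most $Nw_2^2b/h_2=N(2\varepsilon^2+O(\varepsilon^3))$;
- other closed trails have total weight $O\big(NW^3+NW\sum_{k\ge3}w_k\big)=O(N\varepsilon^3)$.

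Summing over sets of trails and using $1+w\le e^w$, we obtain
$$M_N\le(1+O(\varepsilon))\,a^Ne^{N(2\varepsilon^2+O(\varepsilon^3))}=(1+O(\varepsilon))\big(\varepsilon+2\varepsilon^2+8\varepsilon^3+O(\varepsilon^4)\big)^N .$$
This matches the lower bound and proves Theorem 3. $\blacksquare$

## 4. The minimizer in the definition of $\Phi$

In Sections 4–6, $A\ni0$ is finite and connected, with $|A|\ge2$. Constants $c,C$ depend only on $d$. We identify functions on $A$ with diagonal matrices when convenient, and write $B(x,r)=\{y\in A:|x-y|\le r\}$.

For $x,y\in A$ let $Q(x,y)=P_x(H_A^+<\infty,\ X_{H_A^+}=y)$. This matrix is symmetric and has nonnegative entries, and $G_A^{-1}=I-Q$.

The functional defining $\Phi$ is coercive, and it does not increase when $f$ is replaced by $|f|$. So we can fix a minimizer $f\ge0$. The top eigenvalue of $G_A$ exceeds $g$, so a second-order expansion at $0$ shows that $f\not\equiv0$. Set
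$$u=f^2/g,\qquad V=e^{-u}/g,\qquad \nu=Vf,\qquad u_*=\min_Au .$$
The critical point equation is
$$(I-Q-V)f=0,\qquad\text{equivalently}\qquad f=G_A\nu. \tag{7}$$
In particular $f>0$. Define
$$\mathcal E=\langle f,G_A^{-1}f\rangle=\langle\nu,G_A\nu\rangle=\langle\nu,f\rangle=\sum_Aue^{-u}.$$
Cauchy–Schwarz gives $\mathcal E\ge f(0)^2/g$. Therefore
$$u_*\le\mathcal E\le\Phi(A)\le(1+1/u_*)\,\mathcal E. \tag{8}$$
Equation (7) also gives, for every $v\in\mathbb R^A$,
$$\langle v,(G_A^{-1}-V)v\rangle=\frac12\sum_{x,y}Q(x,y)f(x)f(y)\Big(\frac{v(x)}{f(x)}-\frac{v(y)}{f(y)}\Big)^2\ge0. \tag{9}$$

**Lemma 7.**

*(a) $u_*\ge c$.*

*(b) There is $C_0=C_0(d)$ such that, for $x\in A$ and integers $2\le r\le\max_{y\in A}|x-y|$,*
$$\nu(B(x,2r))\ge e^{-C_0u(x)}\,r/\log r .$$

*(c) If $d=3$, then $u_*\to\infty$ as $|A|\to\infty$, uniformly in $A$.*

*(d) The quantity $\eta=\max_{x\in A}\sum_{y\in A}G(x,y)^2(1+u(y))e^{-u(y)}$ is at most $C$, and it tends to $0$ as $u_*\to\infty$.*

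*Proof.* (a) Let $y\in A$ be a neighbour of $x\in A$. For all $z$ we have $G(x,z)\ge h_1G(y,z)$, and the same holds with $x$ and $y$ exchanged. So (7) gives $h_1\le f(y)/f(x)\le1/h_1$. Keeping two terms of (7),
$$f(x)\ge e^{-u(x)}f(x)+h_1e^{-u(y)}f(y).$$
Hence $u(x)\ge1-e^{-u(x)}\ge h_1^2e^{-u(x)/h_1^2}$, which forces $u(x)\ge h_1^2/2$.

(b) By connectivity there are $z_1,\dots,z_r\in A$ with $|z_j-x|=j$. For every $y$ we have $|z_j-y|\ge\big|j-|x-y|\big|$, so $\sum_jG(z_j,y)\le C\log r$. If $|x-y|>2r$, then also $G(z_j,y)\le CG(x,y)$. By (7),
$$\frac1r\sum_jf(z_j)\le Cf(x)+C\,\frac{\log r}r\,\nu(B(x,2r)).$$
If $\nu(B(x,2r))\ge r/\log r$, we are done. Otherwise the right side is at most $Cf(x)$, by (a). Then at least half of the $z_j$ satisfy $u(z_j)\le Cu(x)$, and so $\nu(B(x,2r))\ge cre^{-Cu(x)}$. By (a), constant factors can be absorbed into $C_0$.

(c) In $d=3$ we have $G(x,y)\ge c\sum_{k\ge1}2^{-k}1\{|x-y|\le2^{k+1}\}$. If $2^n\le\max_{y\in A}|x-y|$, then (7) and (b) give
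$$\sqrt{g\,u(x)}=f(x)\ge c\,e^{-C_0u(x)}\sum_{k=1}^n\frac1k .$$
As $|A|\to\infty$ we can take $n\to\infty$, uniformly in $x$.

(d) By (9), $G_A\le V^{-1}$ as quadratic forms. Test this on $V1_B$, where $B=B(x,r)$ and $r\ge2$. We get $cr^{2-d}V(B)^2\le V(B)$, so $V(B)\le Cr^{d-2}$. Split $B$ according to whether $u\le4\log r$, and use $(1+u)e^{-u}\le2e^{-u/2}$ where $u>4\log r$. This yields
$$\sum_B(1+u)e^{-u}\le Cr^{d-2}\log r.$$
Summing over dyadic annuli outside $B(x,R)$ gives, for every $R\ge2$,
$$\eta\le CR^de^{-u_*/2}+CR^{2-d}\log R.$$
Both claims follow. $\blacksquare$

By (8) and Lemma 7(a),(c), Theorem 2 reduces to the following two statements:
$$c\,\mathcal E\le-\log\mathcal C(A)\le C\,\mathcal E,\qquad\quad \frac{-\log\mathcal C(A)}{\mathcal E}\to1\ \text{ as }u_*\to\infty. \tag{10}$$
We prove them for every $d\ge3$.

## 5. Upper bound on the covering probability

Let $\varphi$ be the centred Gaussian vector on $A$ with covariance $G_A$. Put $\Omega_U=\{\varphi>0\text{ on }U\}$ and
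$$F(x,U)=E[\varphi_x1_{\Omega_U}]\big/E[\varphi_0^+].$$
The variable $\varphi_x-\sum_yH_U(x,y)\varphi_y$ is centred and uncorrelated with $\varphi|_U$, hence independent of it. This gives condition 1 of Lemma 6. Condition 2 follows from $\varphi_y^+\ge\varphi_y$, and condition 3 is immediate.

Fix $\delta\in(0,1/4]$. Lemma 6 and Hölder's inequality give
$$\mathcal C(A)\le F(0,A)\le C_\delta\,P(\Omega_A)^{1-\delta}. \tag{11}$$

Choose an integer $R$ with $\sigma^2:=\sum_{t<2R}p_t(0)\ge(1-\delta)g$. Each kernel $p_{2k}+p_{2k+1}$ is positive semidefinite, because the transition operator has spectrum in $[-1,1]$. So we may write $\varphi=\xi+\psi$, where $\xi$ and $\psi$ are independent centred Gaussian vectors with covariances $\sum_{t<2R}p_t$ and $\sum_{t\ge2R}p_t$. The covariance of $\psi$ is at most $G_A$ as a quadratic form.

The coordinates of $\xi$ within one residue class modulo $2R$ are independent. Each of the $(2R)^d$ classes therefore gives a product bound on $P(\Omega_A\mid\psi)$. The geometric mean of these bounds is
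$$P(\Omega_A\mid\psi)\le\exp\Big(-\sum_{x\in A}J(\psi_x)\Big),\qquad J(t)=-(2R)^{-d}\log P(\xi_0>-t).$$
The function $J$ is nonnegative, and it is convex by log-concavity of the Gaussian distribution function. Also $-J'(t)\ge c_\delta e^{-t^2/(2\sigma^2)}$.

Put $t_x=\sqrt2(1-\delta)f(x)$. Then
$$-J'(t_x)\ge c_\delta e^{-(1-\delta)u(x)},\qquad\text{while}\qquad\nu(x)=\sqrt{u(x)/g}\;e^{-u(x)}.$$
Hence $-J'(t_x)\ge\sqrt2\,\theta\nu(x)$ for all $x$, with some $\theta\in(0,1]$ depending only on $d$ and $\delta$. If $u_*$ is large enough in terms of $d$ and $\delta$, we can take $\theta=1$.

It follows that $J(t)\ge\sqrt2\,\theta\nu(x)(t_x-t)$ for all real $t$. For $t<t_x$ this is convexity, and for $t\ge t_x$ the right side is nonpositive. Therefore
$$P(\Omega_A)\le e^{-2\theta(1-\delta)\mathcal E}\,E\,e^{\sqrt2\,\theta\langle\nu,\psi\rangle}\le e^{-2\theta(1-\delta)\mathcal E+\theta^2\mathcal E}\le e^{-\theta(1-2\delta)\mathcal E}.$$
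Together with (11), this gives
$$-\log\mathcal C(A)\ge\theta(1-3\delta)\,\mathcal E-C_\delta. \tag{12}$$

Since $A$ contains a neighbour of $0$, we also have $-\log\mathcal C(A)\ge-\log h_1>0$. Combined with (12) for $\delta=1/4$, this gives $-\log\mathcal C(A)\ge c\,\mathcal E$.

If $u_*\to\infty$, then $\mathcal E\to\infty$ by (8), and eventually $\theta=1$ is allowed. Letting $\delta\to0$ afterwards gives $\liminf(-\log\mathcal C(A))/\mathcal E\ge1$.

## 6. Lower bound on the covering probability

We construct a Poisson collection of tilted path pieces that covers most of $A$. We then join the pieces and the missed points into a single trajectory, at small extra cost.

Fix $\delta\in(0,1)$ and set
$$\kappa=\frac{\delta V}{1+u},\qquad\tau=\frac1{1-V+\kappa},\qquad\beta=(1+\delta)\Big(1+\frac\eta\delta\Big).$$
Note that $0<\kappa<V<1$ and $\tau>1$.

### Step 1: a tilted Green function

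By (7), $\tau Qf=\tau(1-V)f<f$. So $\tau Q$ has spectral radius less than $1$, and
$$\widetilde G:=(G_A^{-1}-V+\kappa)^{-1}=\sum_{n\ge0}(\tau Q)^n\tau,\qquad\widetilde G(\kappa f)=f. \tag{13}$$
By (9), $\widetilde G$ is positive definite, so
$$\widetilde G(x,x)=\max_{\phi\in\mathbb R^A}\Big\{2\phi(x)-\langle\phi,G_A^{-1}\phi\rangle+\sum_A(V-\kappa)\phi^2\Big\}.$$
Substitute $\phi=G(x,\cdot)+v$. The first two terms become $g-\langle v,G_A^{-1}v\rangle$, which is at most $g-\sum_AVv^2$ by (9). For real $z$,
$$\max_{s\in\mathbb R}\{(V-\kappa)(z+s)^2-Vs^2\}=\frac{V(V-\kappa)}\kappa z^2\le\frac{(1+u)V}\delta z^2 .$$
Applying this at each site gives
$$\widetilde G(x,x)\le g+\frac{\eta}{g\delta}\le g\Big(1+\frac\eta\delta\Big). \tag{14}$$

### Step 2: Poisson words

A *word* is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ in $A$, with $n\ge0$. Its endpoints are $\gamma^-=\gamma_0$ and $\gamma^+=\gamma_n$. Define
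$$\widetilde w(\gamma)=\prod_{i=1}^nQ(\gamma_{i-1},\gamma_i)\prod_{i=0}^n\tau(\gamma_i),\qquad\mu(\gamma)=\beta\,(\kappa f)(\gamma^-)\,\widetilde w(\gamma)\,(\kappa f)(\gamma^+).$$
By (13), the words from $x$ to $y$ have total $\widetilde w$-weight $\widetilde G(x,y)$.

Let $\omega$ be a Poisson multiset of words with the finite intensity $\mu$, and let $\mathbb Q$ be its law. Let $\ell(x)$ be the total number of occurrences of $x$ in its words. We need three facts.

(i) By (13), the mean number of words starting at $x$ is $\beta\kappa(x)f(x)^2\le\beta\delta e^{-u(x)}$. The same holds for words ending at $x$.

(ii) Splitting a word at an occurrence of $x$ gives $E\ell(x)=\beta f(x)^2/\tau(x)\le\beta f(x)^2$.

(iii) We have $\mathbb Q(\ell(x)=0)\le e^{-(1+\delta)u(x)}$.

To prove (iii), let $m(x)$ be the sum of $(\kappa f)(\gamma^-)\widetilde w(\gamma)/\tau(x)$ over the words that end at $x$ and contain no earlier $x$. Splitting at the first occurrence of $x$ gives
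$$f(x)=m(x)\widetilde G(x,x),\qquad \mu\{\gamma:x\in\gamma\}=\beta m(x)f(x).$$
By (14), the last quantity is at least $(1+\delta)u(x)$, which proves (iii).

Let $Y$ consist of the endpoints of the words in $\omega$ and the points with $\ell(x)=0$. Put
$$Z=\sum_{x:\ \ell(x)=0}u(x)+\sum_{\gamma\in\omega}\big(u(\gamma^-)+u(\gamma^+)\big).$$
Then $\sum_{y\in Y}u(y)\le Z$. By (i) and (iii),
$$EZ\le(e^{-\delta u_*}+2\beta\delta)\,\mathcal E. \tag{15}$$

### Step 3: a connecting tree

We claim that there is a tree $T$ on the vertex set $Y\cup\{0\}$, with edges of arbitrary length, such that
$$\sum_{\{x,y\}\in T}\log(2+|x-y|)\le CZ+C\nu(A). \tag{16}$$
List the vertices as $y_0=0,y_1,y_2,\dots$. Join each $y_i$ with $i\ge1$ to a nearest earlier vertex, and call this distance $r_i$. Choose $C_1=C_1(d)\ge2C_0$ with $e^{C_1u_*}\ge10$, which is possible by Lemma 7(a). The indices with $r_i\le e^{C_1u(y_i)}$ contribute at most $CZ$.

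For each remaining index, choose $k\ge1$ with $5\cdot2^k\le r_i<10\cdot2^k$. Since $e^{-C_0u(y_i)}\ge r_i^{-1/2}$, Lemma 7(b) gives
$$\nu(B(y_i,2^{k+1}))\ge c\,2^{k/2}/k .$$
For fixed $k$ these balls are disjoint, because $|y_i-y_j|\ge r_j$ for $i<j$. So at most $Ck2^{-k/2}\nu(A)$ indices correspond to a given $k$, and each contributes at most $Ck$. Summing over $k$ proves (16).

### Step 4: assembling one trajectory

Observe the original, untilted walk by the following randomized procedure. It starts at $0$. At each stage it independently chooses one of three instructions, each with probability $1/3$.

- **Stop.**
- **Go.** From the current position $x$, sample $y\in\mathbb Z^d$ with probability proportional to $(1+|x-y|)^{-d-1}$. Wait until the walk hits $y$. The procedure fails if $y\notin A$.
- **Record.** Write down the successive visits of the walk to $A$, beginning with its current position. After writing a point $z$, end the instruction with probability $\kappa(z)$.

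The procedure also fails if it waits forever. If it stops, its *script* is the list of instructions, together with the targets and the recorded words. Distinct scripts are disjoint events. By the strong Markov property, the probability $\mathsf p(s)$ of a script $s$ is a product over its instructions.

A Go instruction from $x$ to $y$ has factor at least $(2+|x-y|)^{-C}$. Since $Q$ is symmetric, recording $\gamma$ or its reversal has factor at least
$$\frac13\kappa(\gamma^-)\kappa(\gamma^+)\prod_{i=1}^nQ(\gamma_{i-1},\gamma_i)\prod_{i=0}^n(1-\kappa(\gamma_i))\ \ge\ \frac{\mu(\gamma)}{3\beta f(\gamma^-)f(\gamma^+)}\prod_{i=0}^n(1-V(\gamma_i)). \tag{17}$$
Here we used $(1-\kappa)/\tau=1-V+\kappa(V-\kappa)\ge1-V$.

Given $\omega$, form a multigraph on $Y\cup\{0\}$ with one edge $\{\gamma^-,\gamma^+\}$ for each word. It has an even number of odd-degree vertices. Pair these vertices and add their connecting paths in $T$ modulo $2$. The result is a set $T'\subset T$ with exactly the same odd-degree vertices. Add each edge of $T'$ once to the multigraph, and each edge of $T\setminus T'$ twice. The multigraph is now connected and all its degrees are even.

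Choose an Euler circuit from $0$ by a fixed rule. Read its word edges as Record instructions and its tree edges as Go instructions, and finish with Stop. This defines a script $s(\omega)$. If the procedure produces this script, the walk covers $A$.

### Step 5: the cost

The script $s(\omega)$ determines $\omega$ up to reversal of its words, so it has at most $2^{|\omega|}$ preimages. By Jensen's inequality,
$$\log\mathcal C(A)\ge\log\sum_{\omega:\ \mathbb Q(\omega)>0}2^{-|\omega|}\mathsf p(s(\omega))\ge E\log\frac{2^{-|\omega|}\mathsf p(s(\omega))}{\mathbb Q(\omega)} .$$
We have $\mathbb Q(\omega)\le\prod_{\gamma\in\omega}\mu(\gamma)$, and $\log(6\beta f(x)f(y))\le3\beta g\,(u(x)+u(y))$. With (16) and (17), these give
$$-\log\frac{2^{-|\omega|}\mathsf p(s(\omega))}{\mathbb Q(\omega)}\le\log3+\sum_{x\in A}\ell(x)\frac{V(x)}{1-V(x)}+C\beta Z+C\nu(A).$$
Take expectations, using (ii), (15), $\sum_AVf^2=\mathcal E$ and $\nu(A)\le\mathcal E/\sqrt{gu_*}$. The result is
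$$-\log\mathcal C(A)\le\log3+\mathcal E\Big[\frac\beta{1-e^{-u_*}/g}+C\beta\big(e^{-\delta u_*}+\beta\delta\big)+\frac C{\sqrt{u_*}}\Big].$$

For $\delta=1/2$, Lemma 7(a),(d) and (8) show that the right side is at most $C\mathcal E$.

If $u_*\to\infty$ with $\delta$ fixed, then $\beta\to1+\delta$ by Lemma 7(d), and $\mathcal E\to\infty$. Hence $\limsup(-\log\mathcal C(A))/\mathcal E\le1+C\delta$. Letting $\delta\to0$ completes the proof of (10), and of Theorem 2. $\blacksquare$

## 7. Proof of Theorem 1

Let $d=3$. For the staircase put $x_k=D_k$ and $\alpha=\sqrt3$. For the straight line put $x_k=ke_1$ and $\alpha=1$. In both cases $G(x_i,x_j)=G(0,x_{|i-j|})$ and $|x_k|_2\sim|k|/\alpha$. Thus
$$\Lambda_m:=\sum_{|k|\le m}G(0,x_k)\sim\frac{3\alpha}\pi\log m .$$

Let $A=\{x_0,\dots,x_N\}$. The row sums of $G_A$ are at most $\Lambda_N$, so $G_A^{-1}\ge\Lambda_N^{-1}I$. For large $N$, therefore,
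$$\Phi(A)\ge(N+1)\min_{s\ge0}\Big(\frac{gs}{\Lambda_N}+e^{-s}\Big)=\frac{g(N+1)}{\Lambda_N}\Big(1+\log\frac{\Lambda_N}g\Big).$$

For the reverse bound, let $m=\lfloor N/\log N\rfloor$. Sum the first identity of (1) over $x=x_j$ for $-m\le j\le N+m$. This gives $\Lambda_m\operatorname{cap}(A)\le N+2m+1$. Using the constant test function $f=\sqrt{g\log\log N}$, we get
$$\Phi(A)\le\frac{g(N+2m+1)}{\Lambda_m}\log\log N+\frac{N+1}{\log N}.$$

The two bounds show that
$$\Phi(A)\sim\frac{\pi g}{3\alpha}\,\frac{N\log\log N}{\log N}.$$
Theorem 2 and Corollary 5(b) now give Theorem 1. $\blacksquare$
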